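\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{appendixproof}{Proof}[section]
\newcommand{\details}[1]{\textit{The details are in Proof~\ref{#1}.}}
\newcommand{\Vpl}{V_{\mathrm{pl}}}
\newcommand{\Vor}{V_{\mathrm{or}}}

\title{\bf\Large Uniqueness of Stable Pendent Drops and the Onset of Dripping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hanging drop is at best a local minimizer of its energy, and several equilibrium shapes can have the same volume. Computations have long indicated that at most one of them is stable. We prove this for a drop hanging from a horizontal plate at any contact angle in $(0,\pi)$, and for a drop hanging from a circular orifice of any radius. There is exactly one stable drop of each volume up to a critical volume, and none beyond it. On a plate, stability always ends at a nondegenerate fold, and the critical volume decreases strictly with the contact angle. For an orifice, a single critical radius separates loss of stability at a nondegenerate fold from loss of stability by tilting, and the critical volume is a strictly unimodal function of the radius.

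\smallskip\noindent The proof uses the enclosed volume as the coordinate along the profile. Stability is then decided by the sign of one scalar, and two monotone quantities show that every fold at which stability is lost is a maximum of the volume. No smallness assumption or numerical input is needed.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and motivation}

Surface tension can hold a drop against gravity only up to a certain size. The energy of a hanging drop is unbounded below, because liquid can always be moved farther down. The drops that one observes are therefore local minimizers, and the equilibrium equations alone do not single them out.

In practice one starts from a drop of small volume and follows the branch of equilibria numerically until it first loses stability. The volume at that point is reported as the largest that can be supported. This procedure assumes that there are no other stable drops. A second stable branch would allow two shapes at one volume, with hysteresis between them, and it might support a larger volume. The \textbf{aim of this paper} is to prove that no such branch exists in the two classical settings:
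\begin{enumerate}
\item[(a)] a drop hanging from a horizontal plate, with a free contact line and a prescribed contact angle $\gamma$;
\item[(b)] a drop hanging from a circular orifice of radius $a$, with its contact line pinned to the rim.
\end{enumerate}
Lengths are measured in units of the capillary length, and the volume $V$ is prescribed. A drop is a connected body of liquid below the supporting plane, with no symmetry assumed. It is \emph{stable} if it is an equilibrium whose second variation is nonnegative on all volume-preserving perturbations. Every smooth local minimizer has this property. Precise definitions are in Section~\ref{sec:model}. We write $\rho$ for the radius of curvature at the lowest point of the drop.

\subsection{Drops hanging from a plate}

\begin{theorem}\label{thm:plate}
There are a constant $V_{\max}>0$ and a smooth, strictly decreasing bijection $\Vpl:(0,\pi)\to(0,V_{\max})$ such that the following hold for every $\gamma\in(0,\pi)$.
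\begin{enumerate}
\item (Uniqueness) Up to horizontal translation, there is exactly one stable drop of volume $V$ if $0<V\le\Vpl(\gamma)$. There is none if $V>\Vpl(\gamma)$.
\item (A single branch) For $V<\Vpl(\gamma)$ this drop is strictly stable and depends smoothly on $V$.
\item (Dripping is a nondegenerate fold) Near the last stable drop, with tip radius $\rho_*$, the equilibria form a curve
\begin{equation}\label{eq:fold}
V=V_*-c(\rho-\rho_*)^2+o\big((\rho-\rho_*)^2\big),\qquad c>0,
\end{equation}
where $V_*=\Vpl(\gamma)$. They are strictly stable for $\rho>\rho_*$ and unstable for $\rho<\rho_*$.
\end{enumerate}
\end{theorem}

Part 3 shows in particular that uniqueness is false without the stability assumption.

\subsection{Drops hanging from a circular orifice}

Let $j\approx3.832$ be the first positive zero of the Bessel function $J_1$.

\begin{theorem}\label{thm:orifice}
An orifice of radius $a\ge j$ supports no stable drop. There are a continuous function $\Vor:(0,j)\to(0,V_{\max}]$ and a radius $a_c\in(0,j)$ such that the following hold for $0<a<j$.
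\begin{enumerate}
\item (Uniqueness) There is exactly one stable drop of volume $V$ if $0<V\le\Vor(a)$, and none if $V>\Vor(a)$. For $V<\Vor(a)$ it is strictly stable and depends smoothly on $V$.
\item (Narrow orifices drip) If $a<a_c$, the last stable drop is a nondegenerate fold as in part 3 of Theorem~\ref{thm:plate}, with $V_*=\Vor(a)$. Its second variation has a one-dimensional kernel, which is axisymmetric.
\item (Wide orifices tilt) If $a\ge a_c$, the last stable drop is tangent to the supporting plane along the rim. Its second variation vanishes on the two tilting modes given by the horizontal components of the unit normal.
\item (The largest drop) $\Vor$ increases strictly on $(0,a_c]$, decreases strictly on $[a_c,j)$, and tends to zero at both ends. Its maximum is the constant $V_{\max}$ of Theorem~\ref{thm:plate}.
\end{enumerate}
\end{theorem}

Published computations give $a_c\approx3.22$ and $V_{\max}\approx19$ \cite{BE,MW,FIK}. We do not use these values. Both theorems rest on three observations.
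\begin{enumerate}
\item[(i)] If the volume below a given level is used as the coordinate along the profile, the volume constraint disappears. Picone's identity then reduces stability to the sign of a scalar $k$, which solves a Riccati equation.
\item[(ii)] Among profiles of equal volume, plot $\log\cot(\psi/2)$ against $\log r$, where $r$ is the radius and $\psi$ is the inclination at the rim. The slope of this curve is $k$. Its second derivative obeys a linear equation whose source is an explicit polynomial.
\item[(iii)] That source changes sign. After an explicit correction it becomes positive on a region which we show that stable profiles never leave. This fixes the direction of every fold on the stability boundary, and so excludes a second stable branch.
\end{enumerate}

\subsection{Review of Literature}

Calculations of the largest pendent drop go back to Lohnstein \cite{Lo}, who needed them for the drop-weight method of measuring surface tension. Padday and Pitt \cite{PP}, Pitts \cite{Pi}, and Boucher and Evans \cite{BE} computed the profiles and related the loss of stability to a maximum of the volume. Michael and Williams \cite{MW} treated non-axisymmetric perturbations and found the change of mechanism for wide orifices; see also \cite{LJN}. The picture in Theorems~\ref{thm:plate} and~\ref{thm:orifice} is the one these works suggest.

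On the rigorous side, Concus and Finn \cite{CF} described the global solutions of the profile equation. Gonzalez, Massari and Tamanini \cite{GMT} constructed local minimizers of small volume, and Finn \cite{Fi85} bounded the volume and diameter of all symmetric drops. Wente \cite{We1} proved that equilibria are axisymmetric. This is the one substantial theorem that we use without proof.

The closest earlier work is Wente's stability analysis \cite{We2}, of which there is an account in \cite[Chapter 4]{Fi86}. It characterizes the stability limit through conjugate points and envelopes of families of profiles. It also shows that on a plate an inflection point appears before stability is lost, and that narrow orifices support stable drops with both a neck and a bulge. Such criteria decide whether a given drop is stable. To show that the stable drops form one branch, one must also exclude cusps of the envelope, where a fold changes direction. To our knowledge this has not been done, and the uniqueness statements above are new. The criteria in Proposition~\ref{prop:stability} and the facts about inflection points in Lemma~\ref{lem:signs} are essentially Wente's, and we reprove them in the form we need. McCuan \cite{Mc} treats cylindrical drops. The recent papers \cite{DLLM,Ya} concern singular solutions and sessile drops.

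Several of our tools are borrowed. The volume coordinate is used in simulations of dripping faucets \cite{FIK}. Finding the direction of a fold from second derivatives is standard \cite{CR}. For transverse modes we apply Picone's identity with the sine of the tangent angle as the positive function, as Dabade, Ganedi, Tahseen and Venkatraman \cite{DGTV} do for the out-of-plane modes of a rod. The main new ingredient is Proposition~\ref{prop:direction}.

\subsection{Statement on AI use}

This article was written by an AI system. Its proofs do not rely on numerical computation or computer algebra.

\section{Model and methods}\label{sec:model}

\subsection{Variational model for a pendent drop}

Let $z$ be the upward vertical coordinate. A \emph{drop} is a bounded connected open set $\Omega\subset\{z<0\}$ of volume $V$. Its boundary consists of a wetted region $W\subset\{z=0\}$ and a smooth compact embedded surface $\Sigma$ with $\Sigma\cap\{z=0\}=\partial\Sigma=\partial W$. Its energy is
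\[
\mathcal E[\Omega]=|\Sigma|+\int_\Omega z-|W|\cos\gamma .
\]
In the orifice problem $W$ is a fixed disc of radius $a$, and the last term is omitted.

Let $N$ be the outward normal and let $\kappa_1,\kappa_2$ be the principal curvatures, positive on a ball. A drop is an \emph{equilibrium} if
\[
\kappa_1+\kappa_2=-u,\qquad u=z+\text{const},
\]
and if, in the plate problem, $\Sigma$ meets the plane at the angle $\gamma$ measured inside the liquid. The second variation at an equilibrium is \cite{We2,Fi86}
\begin{equation}\label{eq:Q}
Q[\phi]=\int_\Sigma\Big(|\nabla\phi|^2-(\kappa_1^2+\kappa_2^2-N\cdot e_3)\phi^2\Big)-\cot\gamma\int_{\partial\Sigma}\kappa_\nu\phi^2 ,
\end{equation}
where $\kappa_\nu$ is the normal curvature in the conormal direction. Admissible variations $\phi$ are smooth and satisfy $\int_\Sigma\phi=0$. In the orifice problem they also vanish on $\partial\Sigma$, and the boundary term is absent.

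An equilibrium is \emph{stable} if $Q\ge0$ on admissible variations. It is \emph{strictly stable} if, in addition, $Q$ vanishes only at zero (orifice) or only on horizontal translations (plate).

\begin{theorem}[Wente {\cite[Theorems 1.1 and 1.2]{We1}}]\label{thm:wente}
For every equilibrium of either problem there is a vertical line such that each nonempty horizontal section of $\Omega$ is an open disc centered on that line.
\end{theorem}

\subsection{Profiles in the volume coordinate}

Let $s$ be arclength along the profile from the lowest point, $r$ the distance to the axis, and $\psi$ the inclination of the tangent. Then $N\cdot e_3=-\cos\psi$, the curvatures are $\kappa_1=\psi'$ and $\kappa_2=\sin\psi/r$, and
\begin{equation}\label{eq:profile}
r'=\cos\psi,\quad u'=\sin\psi,\quad \psi'=-u-\frac{\sin\psi}{r},\qquad r(0)=\psi(0)=0,\quad u(0)=-\frac2\rho .
\end{equation}
Here $\rho>0$, since the curvature at the lowest point is nonnegative and $u(0)=0$ gives a plane. The volume below the level $s$ is $\pi v(s)$, where $v'=r^2\sin\psi$ and $v(0)=0$. Differentiation verifies the force balance
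\begin{equation}\label{eq:balance}
v=r^2u+2r\sin\psi,\qquad\text{so that}\qquad \psi'=\frac{\sin\psi}r-\frac v{r^2}.
\end{equation}

\begin{lemma}[The family of profiles]\label{lem:profile}
For each $\rho>0$ there is a finite $\bar s(\rho)$ such that $0<\psi<\pi$ on $(0,\bar s)$, $\psi(\bar s)=0$ and $\psi'(\bar s)<0$. The values $\bar r,\bar u,\bar v$ of $r,u,v$ at $\bar s$ are smooth functions of $\rho$. As $\rho\to\infty$ we have $\bar r\to j$ and $\bar v\to0$.
\end{lemma}
\begin{proof}
A profile that never returned to $\psi=0$ would rise to infinite height, which an energy inequality forbids. \details{pf:profile}
\end{proof}

By Theorem~\ref{thm:wente}, the height is monotone along the profile of a drop, so the profile cannot continue past $\bar s$. Equilibria are therefore in one-to-one correspondence, up to translation, with the pairs
\[
(\rho,v),\qquad \rho>0,\quad 0<v\le\bar v(\rho).
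\]
The drop $(\rho,v)$ has volume $\pi v$, rim radius $r(\rho,v)$ and contact angle $\psi(\rho,v)$. Both $r$ and $\psi$ are continuous on this set and smooth for $v<\bar v$.

For $0<v<\bar v$ we write
\[
p=\cos\psi,\quad \sigma=\sin\psi,\quad b=r^2,\quad \xi=\frac v{r\sigma},\quad \omega=b\sigma^2 .
\]
A dot denotes the derivative with respect to $\tau$, where $d\tau=ds/r$. The tip corresponds to $\tau=-\infty$. From \eqref{eq:profile} and \eqref{eq:balance} we get $\dot v=r^3\sigma$, $\dot\psi=\sigma(1-\xi)$, $u=(\xi-2)\sigma/r$, and
\begin{equation}\label{eq:flow}
\dot p=(1-p^2)(\xi-1),\quad \dot\xi=b+p\xi(\xi-2),\quad \dot b=2pb,\quad \dot\omega=2p(2-\xi)\omega .
\end{equation}
Thus $\xi=1$ at an inflection point, and $\xi\ge2$ exactly when $u\ge0$.

Finally, put $X=\log r$ and $Y=\log\cot(\psi/2)$. Then $\tanh Y=p$ and $\cosh Y=1/\sigma$, and
\begin{equation}\label{eq:XY}
\partial_vX=e^{-3X}\sinh Y,\qquad \partial_vY=ve^{-4X}\cosh^2Y-e^{-3X}\cosh Y .
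\end{equation}
The right-hand sides have the signs of $p$ and $\xi-1$, respectively.

\section{Results}

\subsection{Stability of a single drop}

From now on $\partial_\rho$ is taken at fixed $v$. Set
\[
x=\partial_\rho X,\quad y=\partial_\rho Y,\quad x_2=\partial_\rho^2X,\quad y_2=\partial_\rho^2Y,\quad U=\partial_\rho u,\quad \mathcal J=\omega(xy_2-yx_2),
\]
and let $k=y/x$ wherever $x\neq0$. Along a curve of constant volume, $k=dY/dX$ and $\mathcal J/(\omega x^3)=d^2Y/dX^2$.

\begin{lemma}[Variations along the family]\label{lem:variations}
Near the tip, $x,y,x_2,y_2,U$ are analytic functions of $r^2$, with $x=1/(4\rho)$, $k=3$ and $U=2/\rho^2$ at $r=0$. For $0<v<\bar v$,
\begin{gather}
\dot x=-3px+y,\qquad \dot y=(3-4\xi)x+p(2\xi-1)y,\label{eq:jacobi}\\
U=\frac{2\sigma}r\big[(1-\xi)x+py\big],\qquad \partial_vU=-\frac{2x}b,\label{eq:U}\\
\omega y-\frac v2U=\int_0^vU\,dv,\qquad \Big(\omega x-\frac v2U\Big)^{\displaystyle\cdot}=\omega(1-p)\big[(2\xi-1)x+y\big].\label{eq:identities}
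\end{gather}
Wherever $x\ne0$,
\begin{gather}
\dot k=3-4\xi+2p(1+\xi)k-k^2,\label{eq:riccati}\\
\dot{\mathcal J}=\omega x^3S,\qquad S=-9-3pk+5k^2-pk^3+\xi\big(16-16pk+2(1+p^2)k^2\big).\label{eq:J}
\end{gather}
\end{lemma}
\begin{proof}
We differentiate \eqref{eq:XY} twice in $\rho$. \details{pf:variations}
\end{proof}

We say that $\rho$ is of \emph{fold type} if $x(\rho,\cdot)$ has a zero in $(0,\bar v(\rho))$, and we then let $v_*(\rho)$ be the first such zero. Otherwise $\rho$ is of \emph{tangent type}, and $v_*(\rho)=\bar v(\rho)$. In both cases $x>0$ on $(0,v_*)$. In the fold case \eqref{eq:jacobi} gives $y=\dot x<0$ at $v_*$, since $x$ and $y$ cannot vanish together. Hence $k\to-\infty$ there.

\begin{proposition}[Stability criteria]\label{prop:stability}
\leavevmode
\begin{enumerate}
\item In the orifice problem, $(\rho,v)$ is stable if and only if $v\le v_*(\rho)$, and strictly stable if and only if $v<v_*(\rho)$. At $v=v_*$ the kernel of $Q$ is one-dimensional and axisymmetric in the fold case. It contains $N\cdot e_1$ and $N\cdot e_2$ in the tangent case.
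\item In the plate problem, $(\rho,v)$ with $v<\bar v(\rho)$ is stable if and only if $v<v_*(\rho)$ and $k(\rho,v)\ge0$. Such a drop is strictly stable if and only if $k(\rho,v)>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
We apply Picone's identity with $\sigma$ to the non-axisymmetric modes. For the axisymmetric mode we first remove the constraint by a change of unknown, and then apply it with $x$. \details{pf:stability}
\end{proof}

\subsection{The direction of the folds}

We first confine the triple $(p,\xi,k)$ to an explicit region.

\begin{lemma}[Sign preservation along a profile]\label{lem:signs}
For every $\rho$, the following hold on $0<v<v_*(\rho)$.
\begin{enumerate}
\item $k<2+p+\xi$.
\item If $k\le0$, then $U<0$ and $\xi>1+pk$. The function $k$ has at most one zero, and it is negative after that zero.
\item If $k\ge0$, then $k>(2+p)(1-\xi)$.
\item $\dot\xi>0$ whenever $\xi=1$. In particular, $\xi>1$ wherever $k\le0$.
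\end{enumerate}
\end{lemma}
\begin{proof}
Part 2 comes from \eqref{eq:identities}. For each of the other parts we show that a barrier function cannot have a first zero. \details{pf:signs}
\end{proof}

The next proposition is the heart of the paper.

\begin{proposition}[Every fold turns the same way]\label{prop:direction}
Define
\[
\mathcal J_+=\mathcal J-\omega x^3(1+p)(2+p-k),\qquad \mathcal J_-=\mathcal J-2\omega x^2y .
\]
For every $\rho$, the function $\mathcal J_+$ is positive and increasing on the part of $(0,v_*)$ where $k\ge0$. The function $\mathcal J_-$ is positive and increasing on the part where $k\le0$. Consequently:
\begin{enumerate}
\item if $y=0$ at some $v<v_*(\rho)$, then $y_2>0$ and $\partial_vY>0$ there;
\item if $\rho$ is of fold type, then $x_2>0$ and $\partial_vX>0$ at $v=v_*(\rho)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Each derivative $\dot{\mathcal J}_\pm$ is $\omega x^3$ times a polynomial in $(p,\xi,k)$. These polynomials are positive on the region given by Lemma~\ref{lem:signs}. \details{pf:direction}
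\end{proof}

\subsection{The global stability boundary}

The coordinates $(X,Y)$ degenerate at $\psi=0$, so the tangent case needs a separate argument. Subscripts on barred quantities denote derivatives.

\begin{lemma}[Drops tangent to the plane]\label{lem:tangent}
If $\rho$ is of tangent type, then $\bar r_\rho>0$. Moreover, either $\bar v_\rho<0$, or $\bar v_\rho=0$ and $\bar v_{\rho\rho}<0$.
\end{lemma}
\begin{proof}
We compute the limits of $x$, $U$ and $\mathcal J_\pm$ as $v\uparrow\bar v$. \details{pf:tangent}
\end{proof}

\begin{proposition}[Shape of the stable set]\label{prop:boundary}
The function $v_*$ is continuous and tends to zero as $\rho\to0$ and as $\rho\to\infty$. There is a $\rho_c>0$ such that:
\begin{enumerate}
\item every $\rho<\rho_c$ is of fold type, and $v_*$ increases strictly on $(0,\rho_c]$;
\item every $\rho\ge\rho_c$ is of tangent type, and $v_*$ decreases strictly on $[\rho_c,\infty)$;
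\item $R(\rho):=r(\rho,v_*(\rho))$ is a continuous, strictly increasing bijection from $(0,\infty)$ onto $(0,j)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Proposition~\ref{prop:direction} and Lemma~\ref{lem:tangent} show that $v_*$ has no local minimum. \details{pf:boundary}
\end{proof}

We collect the consequences for the two problems in one statement.

\begin{theorem}[The critical volumes]\label{thm:summary}
Let $V_{\max}=\pi v_*(\rho_c)$ and $a_c=R(\rho_c)$.
\begin{enumerate}
\item Theorem~\ref{thm:orifice} holds with $\Vor=\pi\,v_*\circ R^{-1}$.
\item For each $v<v_*(\rho_c)$ there is exactly one $\rho_0(v)$ with $v<v_*(\rho_0)$ and $y(\rho_0,v)=0$. The angle $\Gamma(v)=\psi(\rho_0(v),v)$ decreases strictly from $\pi$ to $0$, and Theorem~\ref{thm:plate} holds with $\Vpl=\pi\,\Gamma^{-1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
At fixed volume the stable drops form an interval in $\rho$. On that interval the rim radius, respectively the contact angle, is strictly monotone. \details{pf:summary}
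\end{proof}

\section{Discussion and outlook}

The results justify the usual numerical procedure. The branch that starts at zero volume contains every stable drop, and its first loss of stability gives the largest volume that can hang. In both settings there is no bistability, and hence no hysteresis between static shapes. At a fold, \eqref{eq:fold} shows that the shape approaches the critical one like the square root of the remaining volume.

The same family of profiles governs both problems. The largest stable drop, $(\rho_c,v_*(\rho_c))$, is at once the transition between the two instabilities of an orifice and the limit of the critical drops on a plate as $\gamma\to0$.

Some questions are left open. We consider only drops that lie below the supporting plane, and our notion of stability is variational rather than dynamic. Inclined plates and non-circular orifices have no axial symmetry and would need other methods. Conical and spherical supports keep the profile equation and change only the condition at the rim, so Proposition~\ref{prop:direction} may be useful there.

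\appendix

\section{Proofs for the Stability Criteria}

\begin{appendixproof}[Proof of Lemma~\ref{lem:profile}]\label{pf:profile}
Near the tip, \eqref{eq:profile} is the fixed point problem
\begin{equation}\label{eq:fixed}
\sin\psi=-\frac1r\int_0^rt\,u(t)\,dt,\qquad u=u(0)+\int_0^r\tan\psi\,dt .
\end{equation}
For small $r$ this is a contraction in $u$, both among continuous functions and among even holomorphic functions. So the solution is unique, and $u$ and $\sin\psi/r$ are analytic in $r^2$ and $u(0)$. The same holds, with analytic dependence, if a parameter multiplies the second integral.

As long as $0<\psi<\pi$, both $u$ and $v$ increase, and
\[
\big(\cos\psi-\tfrac12u^2\big)'=\sin^2\psi/r>0 .
\]
Hence $|u|\le|u(0)|$. By \eqref{eq:balance}, $r$ cannot return to zero, and $\psi'=-v/r^2<0$ whenever $\sin\psi=0$. So $\psi$ cannot reach $\pi$, and its first zero is simple.

Suppose that $0<\psi<\pi$ for all $s>0$. Then $u\le0$ throughout, since $u(s_1)>0$ would give $\psi'\le-u(s_1)$ for $s\geq s_1$. Thus $u$ converges and $\int_0^\infty\sin\psi\,ds<\infty$. The displayed monotonicity shows that $\cos\psi$ converges. Its limit must be $\pm1$, and it is $1$ because $r>0$. For large $s$ we then have $(r\sin\psi)'=-ru\cos\psi\ge0$. This gives $\sin\psi\ge C/r\ge C/s$ with $C>0$, a contradiction. So $\bar s$ is finite, and it is smooth by the implicit function theorem.

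For $u(0)=-\varepsilon$ with $\varepsilon=0$ the solution is the plane. Linearizing there gives $\psi/(\varepsilon s)\to J_1(s)/s$ in $C^1$ on bounded intervals as $\varepsilon\to0$. Therefore $\bar s\to j$, $\bar r\to j$, and $\bar v=\bar r^2\bar u\le\varepsilon\bar r^2\to0$.
\end{appendixproof}

\begin{appendixproof}[Proof of Lemma~\ref{lem:variations}]\label{pf:variations}
By \eqref{eq:fixed}, near the tip
\begin{equation}\label{eq:tip}
\sigma=\frac r\rho\big(1+O(r^2)\big),\qquad v=\frac{r^4}{4\rho}\big(1+O(r^2)\big),\qquad \xi=\frac{r^2}4+O(r^4),
\end{equation}
with remainders analytic in $(\rho,r^2)$. So $r^2$ is an analytic function of $(\rho,\sqrt v)$, and
\[
X=\tfrac14\log(4\rho v)+\alpha_1,\qquad Y=\log2+\tfrac34\log\rho-\tfrac14\log(4v)+\alpha_2,\qquad u=-\tfrac2\rho+\alpha_3 .
\]
The $\alpha_i$ are analytic in $(\rho,\sqrt v)$ and vanish at $v=0$. This proves the statements at the tip.

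Differentiate \eqref{eq:XY} in $\rho$, multiply by $\dot v=e^{3X}/\cosh Y$, and use $\xi=ve^{-X}\cosh Y$. One differentiation gives \eqref{eq:jacobi}, and hence \eqref{eq:riccati}. Two differentiations give
\begin{align*}
\dot x_2&=-3px_2+y_2+\big[9px^2-6xy+py^2\big],\\
\dot y_2&=(3-4\xi)x_2+p(2\xi-1)y_2+\big[(16\xi-9)x^2+2p(3-8\xi)xy+(2\xi(1+p^2)-1)y^2\big].
\end{align*}
The trace of the system \eqref{eq:jacobi} is $-\dot\omega/\omega$. So $\dot{\mathcal J}/\omega$ equals $x$ times the second bracket minus $y$ times the first, which is \eqref{eq:J}.

Differentiating $u=ve^{-2X}-2e^{-X}/\cosh Y$ and $\partial_vu=e^{-2X}$ in $\rho$ gives \eqref{eq:U}. From \eqref{eq:flow}, \eqref{eq:jacobi} and \eqref{eq:U},
\begin{gather}
(\omega x)^{\cdot}=\omega\big[p(1-2\xi)x+y\big],\qquad (\omega y)^{\cdot}=\omega\big[(3-4\xi)x+3py\big],\label{eq:weighted}\\
\big(\tfrac v2U\big)^{\cdot}=\omega\big[(1-2\xi)x+py\big].\notag
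\end{gather}
Subtracting gives the second identity in \eqref{eq:identities}. It also gives
\[
(\omega y-\tfrac v2U)^{\cdot}=2\omega[(1-\xi)x+py]=U\dot v,
\]
and integration from the tip yields the first identity.
\end{appendixproof}

\begin{appendixproof}[Proof of Proposition~\ref{prop:stability}]\label{pf:stability}
Assume for now that $v<\bar v$. Put $\eta=\xi-1$ and $P=\sigma^2(1+\eta^2)+bp$. Expanding $\phi$ in a Fourier series in the azimuth splits \eqref{eq:Q} into positive multiples of the forms
\[
Q_n[f]=\int\big(\dot f^2+(n^2-P)f^2\big)\,d\tau+p\eta f^2\big|_{\rm rim},\qquad n=0,1,2,\dots
\]
The volume constraint affects only $n=0$, where it reads $\int rf\,ds=0$. From \eqref{eq:flow},
\begin{equation}\label{eq:translations}
\dot\sigma=-p\eta\sigma,\qquad \ddot\sigma+P\sigma=\sigma,\qquad \ddot p+Pp=b .
\end{equation}

\emph{Step 1: the modes $n\ge1$.} Picone's identity gives
\[
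\dot f^2+(1-P)f^2=\big(\dot f-f\dot\sigma/\sigma\big)^2-(p\eta f^2)^{\cdot}.
\]
Since $f=O(s)$ at the tip,
\[
Q_n[f]=\int\Big(\big(\dot f-f\dot\sigma/\sigma\big)^2+(n^2-1)f^2\Big)d\tau\ge0 .
\]
For $f\neq0$, equality requires $n=1$ and $f$ proportional to $\sigma$. These are the horizontal translations. They are not admissible for the orifice, because $\sigma>0$ at the rim.

\emph{Step 2: removing the constraint.} Given an admissible axisymmetric $f$, define
\[
\zeta=\frac2{r^2}\int_0^srf\,ds,\qquad h=\frac{\zeta'}{2\sigma},\qquad \hat h=\dot h+3ph,\qquad \lambda=r\sigma .
\]
Then $\zeta$ and $h$ are smooth even functions of $s$, $\zeta$ vanishes at the rim, and $f=p\zeta+\lambda h$. Conversely, any smooth even $h$ arises in this way: take the primitive $\zeta$ of $2\sigma h$ that vanishes at the rim, and note that $(r^2\zeta)'=2rf$. At the rim, $f=0$ if and only if $h=0$.

We have $\lambda^2=\omega$, $\dot\lambda=p(1-\eta)\lambda$ and $\dot\zeta=2\lambda h$, so $\dot f=\dot p\zeta+\lambda(\hat h-p\eta h)$. Define
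\[
\mathcal B=\big(p\dot p-\tfrac b2\big)\zeta^2+2\dot p\lambda\zeta h-p\eta\omega h^2 .
\]
Using \eqref{eq:flow} and \eqref{eq:translations}, we find
\begin{align*}
\dot{\mathcal B}={}&(\dot p^2-p^2P)\zeta^2+2\dot p\lambda\zeta\hat h-2p(\eta\dot p+P)\lambda\zeta h\\
&-2p\eta\omega h\hat h+(p^2\eta^2-P+1+4\eta)\omega h^2 .
\end{align*}
Comparing with the expansion of $\dot f^2-Pf^2$ gives
\[
\dot f^2-Pf^2=\omega\big[\hat h^2+(3-4\xi)h^2\big]+\dot{\mathcal B}.
\]
Now $\mathcal B$ vanishes at the tip and equals $-p\eta f^2$ at the rim. Hence
\[
Q_0[f]=q[h]:=\int\omega\big[\hat h^2+(3-4\xi)h^2\big]d\tau ,
\]
with no integral constraint on $h$.

\emph{Step 3: the range $v\le v_*$.} By \eqref{eq:flow} and \eqref{eq:riccati},
\[
\omega\big[\hat h^2+(3-4\xi)h^2\big]=(\omega kh^2)^{\cdot}+\omega(\hat h-kh)^2,\qquad \hat h-kh=x\,(h/x)^{\cdot}.
\]
For $v<v_*$ this gives
\[
q[h]=\omega kh^2\big|_{\rm rim}+\int\omega x^2\big((h/x)^{\cdot}\big)^2d\tau .
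\]
The integral vanishes only for multiples of $x$. So the drop is strictly stable for the orifice. For the plate it is strictly stable, degenerate or unstable according as $k$ is positive, zero or negative.

Next let $\rho$ be of fold type, $v=v_*$, and $h=0$ at the rim. Since $x$ has a simple zero there, $kh^2\to0$. The same formula then shows that $q\ge0$, with kernel spanned by $x$.

\emph{Step 4: instability.} Let $\rho$ be of fold type and $v\ge v_*$. Let $h_0$ equal $x$ up to $v_*$ and zero afterwards. Let $h_1$ be smooth and equal to $1$ at $v_*$. By \eqref{eq:jacobi} and \eqref{eq:weighted}, $\hat x=y$ and $(\omega yh)^{\cdot}=\omega[\hat x\hat h+(3-4\xi)xh]$. Therefore
\[
q[h_0+\varepsilon h_1]=2\varepsilon\,(\omega y)(v_*)+O(\varepsilon^2)<0
\]
for small $\varepsilon>0$, and this persists after smoothing. So the drop is unstable on a plate. If $v>v_*$ we can take $h_1=0$ near the rim, and then $f=0$ near the rim too. So the drop is also unstable for the orifice. Extending such an $f$ by zero covers $v=\bar v$.

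\emph{Step 5: the tangent case $v=v_*=\bar v$.} Admissible variations for the orifice can be approximated in $H^1$ by admissible variations that vanish near the rim. Each of these is supported in a shorter, stable drop, so $Q\ge0$. The horizontal components of $N$ have mean zero and vanish at the rim. By \eqref{eq:translations} they lie in the kernel of $Q$.
\end{appendixproof}

\section{Proofs for the Direction of the Folds}

Throughout this appendix $0<v<v_*(\rho)$, so that $x>0$, $\xi>0$ and $|p|<1$. We write $e=2+p-k$. By \eqref{eq:flow} and \eqref{eq:riccati},
\begin{equation}\label{eq:e}
\dot e=e^2-4e+\xi(5-p^2-2pk).
\end{equation}

\begin{appendixproof}[Proof of Lemma~\ref{lem:signs}]\label{pf:signs}
The function $e$ is analytic in $r^2$ and vanishes at the tip. Hence $\dot e=2e+O(r^4)$, while \eqref{eq:e} gives $\dot e=-4e-2\xi+O(r^4)$. Thus $e=-\xi/3+O(r^4)$. By \eqref{eq:tip}, the inequalities in parts 1 and 3 hold near the tip.

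\emph{Part 1.} Let $g_1=e+\xi$. At a zero of $g_1$, equations \eqref{eq:flow} and \eqref{eq:e} give
\[
\dot g_1=b+\xi(1-p)(9+3p+\xi)>0 .
\]
So $g_1$ has no first zero.

\emph{Part 2.} By \eqref{eq:U}, $U$ is strictly decreasing in $v$. If $U(v)\ge0$, then \eqref{eq:identities} gives
\begin{equation}\label{eq:G}
\omega y>\tfrac v2U ,
\end{equation}
and in particular $k>0$. So $k\le0$ implies $U<0$, which by \eqref{eq:U} means $\xi>1+pk$. At a zero of $k$ we therefore have $\xi>1$ and $\dot k=3-4\xi<0$. This proves part 2.

\emph{Part 3.} The set $\{k\ge0\}$ is an initial interval. On it \eqref{eq:G} holds, by the argument above if $U\ge0$ and trivially if $U<0$. By \eqref{eq:U}, inequality \eqref{eq:G} reads $bk>\xi(1-\xi+pk)$. Hence
\begin{equation}\label{eq:kxi}
k\dot\xi=bk-pk\xi(2-\xi)>\xi(1-\xi)(1-pk).
\end{equation}
Suppose that $g_2=k-(2+p)(1-\xi)$ has a first zero in this interval. There $k\neq0$ by part 2, so $0<\xi<1$. Substituting $k=(2+p)(1-\xi)$ on the left of \eqref{eq:kxi} gives $(2+p)\dot\xi>\xi(1-pk)$. Therefore
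\begin{align*}
\dot g_2&>3-4\xi+2p(1+\xi)k-k^2+(1-p^2)(1-\xi)^2+\xi(1-pk)\\
&=3(1+p)^2\xi(1-\xi)>0 ,
\end{align*}
which is impossible at a first zero.

\emph{Part 4.} Since $u$ increases, $\{\xi\le2\}=\{u\le0\}$ is an initial interval. On it consider
\[
g_3=k(\xi-1)+p-b\xi ,
\]
which tends to $-2$ at the tip. At a zero of $g_3$ we substitute $k(\xi-1)=b\xi-p$ into
\[
\dot g_3=(\xi-1)\dot k+(k-b)\dot\xi+\dot p-2pb\xi
\]
and obtain
\begin{align*}
\dot g_3&=-4(\xi-1)^2-4\xi p^2+(1+\xi+2\xi^2)pb-(1+\xi)b^2\\
&\le-4(1-\xi+\xi^2)p^2+(1+\xi+2\xi^2)pb-(1+\xi)b^2 .
\end{align*}
For $0<\xi\le2$, the discriminant of this quadratic form in $(p,b)$ is
\[
4\xi^4-12\xi^3+5\xi^2+2\xi-15\le\xi^2(5-4\xi)-11<0 .
\]
As $b>0$, we get $\dot g_3<0$ at any zero. So $g_3<0$ on the whole interval. At $\xi=1$ this says $\dot\xi=b-p>0$. Thus $\xi$ cannot come back to $1$ from above. Since $\xi>1$ at the zero of $k$, it stays above $1$ afterwards.
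\end{appendixproof}

\begin{appendixproof}[Proof of Proposition~\ref{prop:direction}]\label{pf:direction}
By \eqref{eq:flow} and \eqref{eq:jacobi}, $(\omega x^3)^{\cdot}=(3k-5p-2p\xi)\omega x^3$. So for any function $\mu$,
\begin{equation}\label{eq:corrected}
(\mathcal J-\omega x^3\mu)^{\cdot}=\omega x^3\big[S+(5p+2p\xi-3k)\mu-\dot\mu\big].
\end{equation}

\emph{Step 1: the source for $k\ge0$.} Take $\mu=(1+p)e$. By \eqref{eq:e}, the bracket in \eqref{eq:corrected} equals $T=T_0+\xi T_1$, where
\begin{align*}
T_0&=-3+15p+12p^2+3p^3-(7+15p+5p^2)k+(7+2p)k^2-pk^3,\\
T_1&=9-2p+9p^2+4p^3+(1-16p-p^2)k+2(1+p^2)k^2 .
\end{align*}
These can be rewritten as
\begin{align}
T_0&=(1-p^2)(11+6p+p^2)-(1-p)(7+3p)(1+k)e+pe^3,\label{eq:T0}\\
T_1&=2(pk-2)^2+2(k-2p)^2+\big[(1-p)^2+4p^3\big]+(1-p^2)k.\label{eq:T1}
\end{align}
Every term in \eqref{eq:T1} is nonnegative. For the square bracket with $p<0$, use $(1-p)^2\ge4|p|$. We claim that $T>0$.

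\emph{Step 2: the case $k>2+p$.} Here $e<0$, and $\xi>|e|$ by part 1 of Lemma~\ref{lem:signs}. From \eqref{eq:T0}, $T_0\ge-|e|^3$. From \eqref{eq:T1}, $T_1\ge2(k-2p)^2\ge2e^2$. Hence $T\ge|e|^3>0$.

\emph{Step 3: the case $0\le k\le2+p$.} Write $k=(2+p)t$ and $\ell=1-t$, with $t\in[0,1]$. Part 3 of Lemma~\ref{lem:signs} says that $\xi>\ell$. Homogenizing in $(\ell,t)$ gives
\begin{align*}
T_0={}&(-3+15p+12p^2+3p^3)\ell^3+(-23+8p+11p^2+4p^3)\ell^2t\\
&+(-9+7p+p^2+p^3)\ell t^2+(1-p^2)(11+6p+p^2)t^3,\\
T_1={}&(9-2p+9p^2+4p^3)\ell^2+(20-35p+7p^3)\ell t+(19-25p+p^2+11p^3+2p^4)t^2 .
\end{align*}
Thus $T\ge T_0+\ell T_1=A\ell^3+B\ell^2t+C\ell t^2+Dt^3$, where
\begin{align*}
A&=6+13p+21p^2+7p^3,& B&=-3-27p+11p^2+11p^3,\\
C&=10-18p+2p^2+12p^3+2p^4,& D&=(1-p^2)(11+6p+p^2).
\end{align*}
For $|p|<1$ we have $D>0$, and
\begin{align*}
A&=(6+13p+14p^2)+7p^2(1+p)>0,\\
A+B&=(3-14p+32p^2)+18p^3>0,\\
C-2&=\tfrac49(3p-2)^2(3p+4)+\tfrac12(2p-1)^2+2p^4+\tfrac7{18}>0,\\
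4D+B+8&=(1-p)\big[(49+46p)+p^2(17+4p)\big]>0 .
\end{align*}
The quadratics in the first two lines have negative discriminant. In the second line, for $p<0$, we use instead $32p^2+18p^3\ge0$.

If $B\ge0$, positivity of $T$ is now clear. Otherwise we use the inequalities
\[
\ell^2t\le\ell^3+\tfrac14\ell t^2,\qquad \ell^2t\le\ell^3+\tfrac14t^3 .
\]
The first is a perfect square. The second is trivial for $t\le\ell$ and follows from the first for $t\ge\ell$. If $-8\le B<0$, the first inequality gives
\[
T\ge(A+B)\ell^3+\big(C+\tfrac B4\big)\ell t^2+Dt^3>0 .
\]
If $B<-8$, we apply the first to $-8\ell^2t$ and the second to $(B+8)\ell^2t$. This gives
\[
T\ge(A+B)\ell^3+(C-2)\ell t^2+\big(D+\tfrac{B+8}4\big)t^3>0 .
\]
The claim is proved. By Lemma~\ref{lem:variations}, $\mathcal J_+\to0$ at the tip. So $\mathcal J_+$ is positive and increasing on the initial interval $\{k\ge0\}$.

\emph{Step 4: the range $k\le0$.} At the zero of $k$ we have $\mathcal J_-=\mathcal J>\mathcal J_+>0$. Take $\mu=2k$ and put $\nu=pk$. The bracket in \eqref{eq:corrected} becomes
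\[
T_-=-15+3\nu+(1-\nu)k^2+\xi\big(24-16\nu+2\nu^2+2k^2\big).
\]
Since $k^2\ge\nu^2$, the coefficient of $\xi$ is at least $4(\nu-2)^2+8>0$. If $\nu\le0$, we use $\xi>1$ to get
\[
T_->9-13\nu+2\nu^2+(3-\nu)k^2>0 .
\]
If $\nu\ge0$, we use $\xi>1+\nu$ to get
\[
T_->9+11\nu-14\nu^2+2\nu^3+(3+\nu)k^2\ge9+\nu(11-11\nu+3\nu^2)>0 .
\]
Both bounds on $\xi$ come from Lemma~\ref{lem:signs}. So $\mathcal J_-$ is positive and increasing on $\{k\le0\}$.

\emph{Step 5: the consequences.} At a zero of $y$ we have $\omega xy_2=\mathcal J>0$ and $\xi>1$. This is part 1.

If $\rho$ is of fold type, then $k<0$ just before $v_*$. At $v_*$ we therefore have $-\omega yx_2=\mathcal J_->0$, and $x_2>0$ because $y<0$. Also $U$ is negative and decreasing just before $v_*$, so $2\sigma py/r=U<0$ at $v_*$. Hence $p>0$, that is, $\partial_vX>0$.
\end{appendixproof}

\section{Proofs for the Global Picture}

\begin{appendixproof}[Proof of Lemma~\ref{lem:tangent}]\label{pf:tangent}
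Near $s=\bar s(\rho)$ we may use $(\rho,\psi)$ as coordinates, because $\psi'\ne0$. Since $v'=r^2\sin\psi$, the difference $\bar v(\rho)-v$ equals $\psi^2$ times a smooth positive function. So $\rho$ and $w=\sqrt{\bar v(\rho)-v}$ are also smooth coordinates.

The functions $X$, $u$, $Y+\log w$ and $\omega/w^2$ are smooth in $(\rho,w)$ up to $w=0$. At $w=0$ we have $\partial_wX<0$ and $\omega/w^2=c_0>0$. From $\partial_vu=1/r^2$ we get $u=\bar u-w^2/\bar r^2+O(w^3)$. If $\mathsf D$ denotes the $\rho$-derivative at fixed $w$, then
\[
\partial_\rho=\mathsf D+\frac{\bar v_\rho}{2w}\,\partial_w .
\]
Recalling that $\bar v=\bar r^2\bar u$, we find, as $w\to0$,
\begin{equation}\label{eq:limits}
wx\to\tfrac12\bar v_\rho\,\partial_wX,\qquad \omega x\to0,\qquad U\to\bar u_\rho-\frac{\bar v_\rho}{\bar r^2}=-\frac{2\bar v}{\bar r^3}\,\bar r_\rho .
\end{equation}
Since $x>0$, the first limit gives $\bar v_\rho\le0$.

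We next show that the limit of $U$ is negative. If $k\le0$ somewhere, then $U$ is negative there and decreases afterwards. Otherwise $k>0$ throughout, and part 3 of Lemma~\ref{lem:signs} gives $k>1-\xi$. So $(2\xi-1)x+y>0$. By \eqref{eq:identities}, $\omega x-\frac v2U$ increases strictly from zero. Since $\omega x\to0$, the limit of $U$ is again negative. By \eqref{eq:limits}, $\bar r_\rho>0$.

Finally, suppose that $\bar v_\rho=0$. At this value of $\rho$ we have $\partial_\rho=\mathsf D$ and $\partial_\rho^2=\mathsf D^2+\frac{\bar v_{\rho\rho}}{2w}\partial_w$. Hence
\[
x\to\frac{\bar r_\rho}{\bar r},\qquad y=O(1),\qquad x_2=O(w^{-1}),\qquad y_2=-\frac{\bar v_{\rho\rho}}{2w^2}+O(w^{-1}).
\]
Both $\mathcal J_+$ and $\mathcal J_-$ therefore tend to $-\frac12c_0\bar v_{\rho\rho}\bar r_\rho/\bar r$. By Proposition~\ref{prop:direction}, one of them is positive and increasing near $\bar v$. So the limit is positive, and $\bar v_{\rho\rho}<0$.
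\end{appendixproof}

\begin{appendixproof}[Proof of Proposition~\ref{prop:boundary}]\label{pf:boundary}
\emph{Step 1: continuity and local behavior.} Positivity of $x$ on an interval $(0,v_1]$ with $v_1<\bar v$ persists under small changes of $\rho$. Near the tip this follows from the expansions in Proof~\ref{pf:variations}. So $v_*$ is lower semicontinuous.

At a point of fold type the zero of $x$ is simple. Nearby points are then of fold type too, and $v_*$ is smooth there. By Proposition~\ref{prop:direction},
\begin{equation}\label{eq:slope}
\frac{dv_*}{d\rho}=-\frac{x_2}{\partial_vx}>0 .
\end{equation}
At a point of tangent type $v_*=\bar v$, while $v_*\le\bar v$ everywhere. So $v_*$ is continuous there as well. By Lemma~\ref{lem:tangent}, it takes strictly smaller values immediately to the right of such a point. In particular, $v_*$ has no local minimum, strict or not.

\emph{Step 2: the two ends.} As $\rho\to\infty$, $v_*\le\bar v\to0$. For small $\rho$ we claim that the profile of the stable drop $(\rho,v_*)$ has length at most $10\rho$.

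Suppose not. Let $f=r^{-1/2}\chi$, with $\chi$ supported in $[\rho,9\rho]$. Integrating by parts and using $r''/r=-\kappa_1\kappa_2$, we get
\[
Q_0[f]=\int\Big(\chi'^2-\Big[\kappa_1^2+\kappa_2^2+\tfrac12\kappa_1\kappa_2+\frac{p^2}{4r^2}+p\Big]\chi^2\Big)ds\le\int\Big(\chi'^2-\big[\tfrac58u^2-1\big]\chi^2\Big)ds .
\]
On this interval $|u|\ge2/\rho-9\rho$, so $\frac58u^2-1\ge2/\rho^2$ for small $\rho$. The first Dirichlet eigenvalue of an interval of length $4\rho$ is $\pi^2/(16\rho^2)<2/\rho^2$. So $Q_0$ takes negative values on functions supported in $(\rho,5\rho)$, and also on functions supported in $(5\rho,9\rho)$. Some nonzero combination of two such functions has mean zero, which contradicts Proposition~\ref{prop:stability}.

Since $r\le s$ and $v\le s^3/3$, the claim shows that $v_*\to0$ and $R\to0$ as $\rho\to0$.

\emph{Step 3: conclusion.} Let $\rho_c$ be a maximum point of $v_*$. A continuous function with no local minimum is strictly increasing to the left of a maximum point and strictly decreasing to the right. By Step 1, $v_*$ increases to the right of each point of fold type and decreases to the right of each point of tangent type. So the points of fold type are exactly those in $(0,\rho_c)$.

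On $(0,\rho_c)$ we have $d\log R/d\rho=\partial_vX\,dv_*/d\rho>0$, by \eqref{eq:slope} and Proposition~\ref{prop:direction}. On $[\rho_c,\infty)$ we have $R=\bar r$, which increases strictly by Lemma~\ref{lem:tangent} and tends to $j$ by Lemma~\ref{lem:profile}. This proves part 3.
\end{appendixproof}

\begin{appendixproof}[Proof of Theorem~\ref{thm:summary}]\label{pf:summary}
Let $v_c=v_*(\rho_c)$. By Proposition~\ref{prop:stability}, no drop with $v>v_c$ is stable in either problem. For $0<v\le v_c$, Proposition~\ref{prop:boundary} gives
\[
\{\rho:\ v\le v_*(\rho)\}=[\rho_-(v),\rho_+(v)] .
\]
Here $v=v_*(\rho)$ at both endpoints, and $v<v_*(\rho)$ in the interior.

\emph{The orifice.} The stable drops of volume $\pi v$ are those with $\rho\in[\rho_-,\rho_+]$. Since $x>0$ in the interior, their rim radius increases strictly from $R(\rho_-)$ to $R(\rho_+)$. So at most one of them has radius $a$, and one does if and only if
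\[
R(\rho_-)\le a\le R(\rho_+).
\]
This is equivalent to $a<j$ and $v\le v_*(R^{-1}(a))$. The drop is strictly stable exactly when the last inequality is strict. In that case $x>0$, and the implicit function theorem gives smooth dependence on $v$. This proves part 1 of Theorem~\ref{thm:orifice} and the assertion for $a\ge j$.

The last stable drop is $(\rho_*,v_*(\rho_*))$ with $\rho_*=R^{-1}(a)$. Parts 3 and 4, and the description of the kernel in part 2, follow from Propositions~\ref{prop:stability} and~\ref{prop:boundary}. If $a<a_c$, then $x=0$, $x_2>0$ and $\partial_vX>0$ at the last drop. Solving $X(\rho,v)=\log a$ for $v$ gives \eqref{eq:fold} with
\[
c=\frac{\pi x_2}{2\,\partial_vX}>0 .
\]
By \eqref{eq:slope}, this curve lies below the graph of $v_*$ for $\rho>\rho_*$ and above it for $\rho<\rho_*$. This gives the stated change of stability.

\emph{The plate.} Stability requires $v<v_*(\rho)$, so let $v<v_c$. Then $\rho_-$ is of fold type, so $y(\rho_-,v)<0$. Also $\rho_+$ is of tangent type, so $Y(\rho,v)\to+\infty$ as $\rho\uparrow\rho_+$. Hence $y(\cdot,v)$ has a zero in $(\rho_-,\rho_+)$. By Proposition~\ref{prop:direction}, $\partial_\rho y>0$ at every zero. So the zero $\rho_0(v)$ is unique and depends smoothly on $v$.

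By Proposition~\ref{prop:stability}, the stable drops of volume $\pi v$ are exactly those with $\rho\in[\rho_0,\rho_+)$. On this interval $Y$ increases strictly, so the contact angle decreases strictly from $\Gamma(v)$ to $0$. There is thus exactly one stable drop with angle $\gamma$ if $\gamma\le\Gamma(v)$, and none otherwise. It is strictly stable exactly when $\gamma<\Gamma(v)$. In that case $y>0$, so it depends smoothly on $v$.

Since $y=0$ and $\partial_vY>0$ at $\rho_0$, we have $d\Gamma/dv=\partial_v\psi<0$. As $v\uparrow v_c$, the point $(\rho_0(v),v)$ tends to $(\rho_c,\bar v(\rho_c))$, so $\Gamma(v)\to0$.

To find the other limit, fix $\gamma<\pi$ and rescale lengths by $\rho$. In \eqref{eq:fixed}, the rescaled function $\rho u$ has initial value $-2$, and the second integral acquires the factor $\rho^2$. So as $\rho\to0$ the rescaled profile converges smoothly to the unit sphere, up to any fixed inclination less than $\pi$. For small $\rho$ it therefore reaches $\psi=\gamma$ with $\psi'>0$, that is $\xi<1$, along the whole arc. By Lemma~\ref{lem:signs}, $k$ has no zero on this arc. Then $x$ has no zero either, since $k$ would tend to $-\infty$ at the first one. This drop is stable, so $\Gamma(v)\ge\gamma$ at its volume. Hence $\Gamma(v)\to\pi$ as $v\to0$. This proves parts 1 and 2 of Theorem~\ref{thm:plate}, with $\Vpl=\pi\Gamma^{-1}$.

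At the last stable drop, $y=0$, $y_2>0$ and $\partial_vY>0$. Solving $Y(\rho,v)=\log\cot(\gamma/2)$ for $v$ gives \eqref{eq:fold} with
\[
c=\frac{\pi y_2}{2\,\partial_vY}>0 .
\]
Along this curve $y=y_2(\rho-\rho_*)+o(\rho-\rho_*)$. So $k$ has the sign of $\rho-\rho_*$, and part 3 follows from Proposition~\ref{prop:stability}.
\end{appendixproof}

\end{document}
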